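\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4}
\usepackage[mathscr]{eucal}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\ddc}{dd^c}
\newcommand{\dc}{d^c}
\newcommand{\dist}{{\rm dist}}
\newcommand{\vol}{{\rm vol}}
\newcommand{\Dc}{\mathscr{D}}
\newcommand{\Hc}{\mathscr{H}}
\newcommand{\Pc}{\mathscr{P}}
\newcommand{\Uc}{\mathscr{U}}
\newcommand{\Vc}{\mathscr{V}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}

\title{Extremality of Green currents for endomorphisms of projective spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $T$ be the Green current of a holomorphic endomorphism of $\P^k$,
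$k\geq 2$, of algebraic degree $d\geq 2$. We show that $T$ is extremal among
all positive closed $(1,1)$-currents as soon as, on one ball, it has a
potential uniformly close to that of a K\"ahler metric with positive
bisectional curvature. It follows that $T$ is extremal for an open set of maps
whose complement has exponentially small volume as $d$ tends to infinity. It
also follows that, among the Green currents of all degrees, the non-extremal
ones are nowhere dense.
\end{abstract}

\section{Introduction}

Fix an integer $k\geq 2$ and let $\omega$ be the Fubini-Study form of mass 1
on $\P^k$. Let $\Hc_d$ be the space of holomorphic endomorphisms of $\P^k$ of
algebraic degree $d\geq 2$. For $f$ in $\Hc_d$, the forms
$d^{-n}(f^n)^*(\omega)$ converge to the {\it Green current} $T=T_f$. This is a
positive closed $(1,1)$-current of mass 1 with continuous local potentials, and
$f^*(T)=dT$. The probability measure $\mu:=T^k$ is mixing and satisfies
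$f^*(\mu)=d^k\mu$. These facts can be found in \cite{DS1,Sibony}.

A positive closed current $T$ is {\it extremal} if every positive closed
current $S\leq T$ is a multiple of $T$. Some Green currents are extremal and
some are not. The problem considered here is whether the Green current of a
typical endomorphism is extremal. Our first result is a local criterion.

\begin{theorem} \label{th_local}
Let $U$ be a non-empty open subset of $\P^k$. Let $\varphi$ be a smooth
function on $U$ such that $\ddc\varphi$ is a K\"ahler form with positive
holomorphic bisectional curvature. There is a constant
$\epsilon=\epsilon(U,\varphi)>0$ with the following property. If $f$ is an
endomorphism of any degree $d\geq 2$ and if $T_f=\ddc G$ on $U$ with
$|G-\varphi|\leq\epsilon$, then $T_f$ is extremal.
\end{theorem}

Nothing is assumed on the critical orbits of $f$, nor on $T_f$ outside $U$.
The constant $\epsilon$ comes from a compactness argument and is not explicit.

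Let $\Pc$ be the set of positive currents $\omega+\ddc\theta$ with $\theta$
continuous on $\P^k$. The distance between $\omega+\ddc\theta$ and
$\omega+\ddc\theta'$ is, by definition,
$\max(\theta-\theta')-\min(\theta-\theta')$. The map $f\mapsto T_f$ is
continuous from $\Hc_d$ to $\Pc$. Since $\omega$ has positive bisectional
curvature, we get the following.

\begin{corollary} \label{cor_FS}
There is a constant $\epsilon_k>0$, depending only on $k$, such that every Green
current $T_f$ with $\dist(T_f,\omega)<\epsilon_k$ is extremal.
\end{corollary}

The set $\Hc_d$ is Zariski open in the projectivization of the space of
$(k+1)$-tuples of homogeneous polynomials of degree $d$. The $L^2$ norm on the
unit sphere of $\C^{k+1}$ induces a Fubini-Study volume of total mass 1 on
$\Hc_d$, often called the Kostlan measure. The next two theorems say, in two
different senses, that a typical Green current is extremal.

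\begin{theorem} \label{th_volume}
There are constants $A>0$ and $c>0$, depending only on $k$, such that for
every $d\geq 2$ the set of $f\in\Hc_d$ with $T_f$ extremal contains an open set
of volume at least $1-Ae^{-cd}$.
\end{theorem}

\begin{theorem} \label{th_dense}
The Green currents of endomorphisms of all degrees form a dense subset of
$\Pc$. There is a dense open subset $\Uc$ of $\Pc$ such that every Green
current in $\Uc$ is extremal.
\end{theorem}

These results do not settle the problem in a fixed degree. We do not prove that
the maps with extremal Green current are dense, or of full measure, in a given
$\Hc_d$, and Theorem \ref{th_volume} gives no information when $d$ is small.

Demailly \cite{Demailly1} showed that $\ddc\max_i\log|z_i|$ is extremal on
$\P^2$. This is the Green current of $[z_0^d:z_1^d:z_2^d]$. Further extremal
currents were constructed by Guedj \cite{Guedj1} and Babaee \cite{Babaee}.
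Forn\ae ss and Sibony proved that the Green currents of H\'enon maps are
extremal \cite{FS1}, and this extends to birational maps, see
\cite[\S4.3.2]{Guedj2}. In those proofs one writes a current $S\leq T$ as the
pull-back of its own push-forward, which is not possible for a non-invertible
map. For an endomorphism, the same method only shows that $T$ is extremal among
the {\it totally invariant} currents \cite{FS2,Sibony}.

Extremality can indeed fail. The Green current of a Latt\`es map is a flat
K\"ahler form on an open set \cite{BerteLoeb}, so it is not extremal. In
particular, the curvature in Theorem \ref{th_local} cannot be merely
non-negative. The Green current of a symmetric product of a rational map of
$\P^1$ \cite{Ueda} is an average of hyperplanes, and it is not extremal either.
As far as we know, extremality had been established only for special
endomorphisms, and not for any non-empty open subset of any $\Hc_d$.

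The proof goes as follows. A non-trivial decomposition of $T$ gives a function
$u$ with $-T\leq \ddc u\leq T$. We rescale $u$ along inverse branches near a
density point for $\mu$. Berteloot and Dupont \cite{BerteDupont} used a
rescaling of this kind to characterize Latt\`es maps. We obtain a function whose
Hessian has almost constant trace and almost constant length with respect to
$T$. For a metric of positive bisectional curvature, Bochner's formula forces
such a Hessian to be scalar. The difficulty is to pass from $T$ to the smooth
metric, since $T$ may be very singular and a uniform bound on the Hessian is not
available. We replace $u$ with a random sum of its pull-backs and trap it between
two envelopes which touch it on a set of large measure. This is a complex
analogue of the use of touching paraboloids in \cite{Caffarelli}.

\section{Continuous p.s.h. functions}

We use the Bedford-Taylor calculus \cite{BT,Demailly2,GZ}. Let $\Dc$ be the
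class of functions which are locally differences of continuous p.s.h. functions.
It is an algebra and it is stable under $\max$. For $u_i\in\Dc$, the currents
$u_0\,\ddc u_1\wedge\ldots\wedge\ddc u_p$ and
$du_0\wedge\dc u_1\wedge\ddc u_2\wedge\ldots\wedge\ddc u_p$ are well defined.
Stokes' formula, the Cauchy-Schwarz inequality and the Chern-Levine-Nirenberg
inequality hold as for smooth functions. Products of currents $\ddc u_i$ with
$u_i$ continuous p.s.h. depend continuously on the $u_i$ for locally uniform
convergence. We will also need the following results.

\begin{enumerate}
\item[(P1)] Let $u\leq v$ and $G$ be continuous p.s.h. functions. On the set
$\{u=v\}$ we have $(\ddc u)^k\leq(\ddc v)^k$ and
$\ddc u\wedge(\ddc G)^{k-1}\leq\ddc v\wedge(\ddc G)^{k-1}$. This follows from
Demailly's inequality for $\max(u,v)$, see \cite{GZ}.
\item[(P2)] If $R,T\in\Pc$ and $R^k=\rho T^k$ with $\rho$ bounded, then
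$R\wedge T^{k-1}\geq\rho^{1/k}T^k$. This is a case of Dinew's inequality
\cite{Dinew}.
\item[(P3)] If $R,T\in\Pc$ and $R^k=T^k$, then $R=T$, see \cite{Blocki}.
\item[(P4)] Let $T\in\Pc$ and let $u$ be continuous on $\P^k$. The largest
quasi-p.s.h. function $h\leq u$ with $T+\ddc h\geq 0$ is continuous, and
$(T+\ddc h)^k$ is supported by $\{h=u\}$, see \cite{GZ}. We call $h$ the {\it
$T$-envelope} of $u$.
\item[(P5)] (Hartogs' lemma) If p.s.h. functions $H_j$ converge in
$L^1_{loc}$ to a p.s.h. function $H$ and if $x_j\to x$, then
$\limsup H_j(x_j)\leq H(x)$. When $H$ is continuous, this gives
$H_j\leq H+o(1)$ uniformly on compact sets.
\end{enumerate}

Let $B$ be a ball in $\C^k$, let $\varphi$ be a smooth strictly p.s.h. function
on $B$ and put $\omega_0:=\ddc\varphi$. If $K\subset B$ is compact, $K'$
denotes a compact neighbourhood of $K$ in $B$. The next lemma allows us to
exchange $\omega_0$ with a nearby current.

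\begin{lemma} \label{lemma_exchange}
Given $K$ and $K'$, there are constants $\epsilon_0>0$ and $C>0$ with the
following property. Let $G$ be a continuous p.s.h. function on $B$ with
$|G-\varphi|\leq\epsilon$, where $0<\epsilon\leq\epsilon_0$, and let $T:=\ddc G$.
Then there are $\xi,\zeta\in\Dc$, supported by $K'$ and with values in
$[0,3\epsilon]$, such that
$$T+\ddc\xi\geq \one_K\,\omega_0\quad\mbox{and}\quad
C\omega_0-\ddc\zeta\geq\one_K\,T.$$
\end{lemma}
\proof
Choose smooth functions $\chi,\chi_1$ supported by $K'$, with values in $[0,1]$,
such that $\chi=1$ near $K$ and $\chi_1=1$ on the support of $\chi$. Put
$\rho:=\delta(1-\chi)$, with $\delta>0$ so small that $\varphi\pm\rho$ are
p.s.h., and take $\epsilon_0:=\delta/4$. The functions
$$\xi:=\max(\varphi-\rho+2\epsilon,G)-G,\qquad
\zeta_0:=\max(G+2\epsilon,\varphi+\rho)-\varphi-\rho$$
take values in $[0,3\epsilon]$ and vanish where $\chi=0$. The first maximum is
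p.s.h. and equals $\varphi+2\epsilon$ near $K$. The second is p.s.h. and equals
$G+2\epsilon$ near $K$. So we can take $\zeta:=3\epsilon\chi_1-\zeta_0$.
\endproof

Let $\Phi$ be the product of a non-negative function of $\Dc$ with $k-1$ positive
closed $(1,1)$-currents having continuous potentials, or the product of
$du\wedge\dc u$, $u\in\Dc$, with $k-2$ such currents. We multiply the inequalities
of the lemma by $\Phi$ and integrate by parts. This gives
\begin{align}
\int_K\Phi\wedge\omega_0&\leq\int_{K'}\Phi\wedge T+\int\xi\,\ddc\Phi,
\label{eq_A}\\
\int_K\Phi\wedge T&\leq C\int_{K'}\Phi\wedge\omega_0-\int\zeta\,\ddc\Phi.
\label{eq_B}
\end{align}
Since $-\ddc\xi\leq T$, we also have
\begin{equation} \label{eq_C}
\int d\xi\wedge\dc\xi\wedge\omega_0\wedge T^{k-2}
=-\int\xi\,\ddc\xi\wedge\omega_0\wedge T^{k-2}
\leq 3\epsilon\int_{K'}\omega_0\wedge T^{k-1}.
\end{equation}

\section{Local rigidity}

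There is no dynamics in this section. We keep the notation $B,\varphi,\omega_0$
and assume that $\omega_0$ has positive holomorphic bisectional curvature.

Let $G$ be a continuous p.s.h. function on $B$ and let $T:=\ddc G$. Let
$M\geq1$, $\eta>0$ and $a,b$ be real numbers. An {\it $(M,\eta)$-configuration of
type $(a,b)$} for $G$ consists of a closed subset $F$ of $B$ and of continuous
functions $w,H^+,H^-$ on $B$ such that
\begin{enumerate}
\item[(i)] $-MT\leq\ddc w\leq MT$;
\item[(ii)] $H^\pm$ are p.s.h. and $H^\pm\leq G\pm w$, with equality on $F$;
\item[(iii)] the measures $T^k$ and $\ddc H^\pm\wedge T^{k-1}$ have mass at most
$\eta$ on $B\setminus F$;
\item[(iv)] the measures $\ddc w\wedge T^{k-1}-aT^k$ and
$(\ddc w)^2\wedge T^{k-2}-bT^k$ have total variation at most $\eta$ on $B$.
\end{enumerate}

\begin{proposition} \label{prop_rigid}
Let $G_j$ be continuous p.s.h. functions converging uniformly to $\varphi$ on
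$B$. Assume that $G_j$ admits an $(M_j,\eta_j)$-configuration of type
$(a_j,b_j)$, with $|a_j|\leq1$ and $M_j^2\eta_j\to0$. Then $a_j^2-b_j\to0$.
\end{proposition}

The constants $M_j$ need not be bounded. Compactness will come from the functions
$H^\pm$. It is enough to prove the proposition for a subsequence, and we may
shrink $B$. We drop the index $j$. All limits are taken as $j\to\infty$, and
$\lesssim$ denotes an inequality, valid for $j$ large, up to a constant which may
depend on the compact sets involved but not on $j$. We choose
$\epsilon=\epsilon_j>0$ tending to 0 such that $|G-\varphi|\leq\epsilon$.

\begin{lemma} \label{lemma_compact}
After shrinking $B$, extracting a subsequence and replacing $(w,H^+,H^-)$ with
$(w-\ell,H^+-\ell,H^-+\ell)$ for suitable pluriharmonic functions $\ell$, we have
the following properties. The functions $H^\pm$ are bounded in $L^1(B)$,
uniformly bounded from above on $B$ and uniformly bounded on $F$. We have
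$|w|\lesssim M$ on $B$. There is a continuous function $w_\infty$ with
$-\omega_0\leq\ddc w_\infty\leq\omega_0$ and $\sup_F|w-w_\infty|\to0$.
\end{lemma}
\proof
Since $T^k\to\omega_0^k$, property (iii) shows that every point of $B$ is a limit
of points $x_j\in F_j$. By (ii), $H^++H^-\leq 2G$ with equality on $F$. So these
p.s.h. functions form a relatively compact family in $L^1_{loc}$. Any limit is at
most $2\varphi$, and it is at least $2\varphi$ by (P5). Hence
$H^++H^-\to2\varphi$.

In particular, $\ddc H^+$ has locally bounded mass. On a smaller ball we can
therefore choose $\ell$ such that $H^+-\ell$ is bounded in $L^1$. After the
replacement and an extraction, $H^\pm$ converge in $L^1_{loc}$ to p.s.h. functions
$H^\pm_\infty$ whose sum is $2\varphi$. Being upper semi-continuous with a
continuous sum, both are continuous. Put
$$w_\infty:=H^+_\infty-\varphi=\varphi-H^-_\infty.$$
Then $\pm\ddc w_\infty\leq\omega_0$. We have
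\begin{equation} \label{eq_trap}
H^+-G\leq w\leq G-H^-,
\end{equation}
with equalities on $F$. By (P5), locally uniformly on $F$, the first equality
gives $w\leq w_\infty+o(1)$ and the second gives $w\geq w_\infty-o(1)$. It follows
that $H^\pm=G\pm w$ are locally uniformly bounded on $F$.

Finally, (\ref{eq_trap}) shows that $w$ is bounded in $L^1_{loc}$. The submean
inequality for the p.s.h. functions $MG\pm w$ gives $|w|\lesssim M$ on compact
sets. It remains to shrink $B$ once more.
\endproof

\begin{lemma} \label{lemma_L2}
For every compact set $K\subset B$, we have
$\int_Kw^2\,T^{k-1}\wedge\omega_0\lesssim1$.
\end{lemma}
\proof
Let $H$ be one of the functions $H^\pm-A$, where the constant $A$ is chosen so
that $H\leq0$ for all $j$. Put $Y:=-\max(H,-M)$. Then $0\leq Y\leq M$ and
$\ddc Y\leq0$. For $0\leq i\leq k-1$, define
$$\Theta_i:=T^i\wedge\omega_0^{k-1-i}\quad\mbox{and}\quad
I_i(K):=\int_KY\,\ddc H\wedge\Theta_i.$$
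The measure $\ddc H\wedge T^{k-1}$ has locally bounded mass by the
Chern-Levine-Nirenberg inequality. Since $Y\lesssim1$ on $F$, property (iii) gives
$I_{k-1}(K)\lesssim1+M\eta\lesssim1$. For $i\geq1$, the current
$\Phi:=Y\,\ddc H\wedge T^{i-1}\wedge\omega_0^{k-1-i}$ is positive and
$\ddc\Phi\leq0$. So (\ref{eq_A}) gives $I_{i-1}(K)\leq I_i(K')$. Thus, all the
$I_i(K)$ are bounded.

Define $q(s):=s^2$ for $s\geq-M$ and $q(s):=-2Ms-M^2$ for $s\leq-M$. This
function is convex, $\min(s^2,M^2)\leq q(s)\leq s^2$, and $q'(H)=-2Y$. Hence
$\ddc q(H)\wedge\Theta_i\geq-2Y\,\ddc H\wedge\Theta_i$. Put
$L_i(K):=\int_Kq(H)\,\Theta_i\wedge\omega_0$. For $i\leq k-2$, inequality
(\ref{eq_B}) with $\Phi:=q(H)\Theta_i$ gives
$$L_{i+1}(K)\leq CL_i(K')+6\epsilon I_i(K').$$
We have $L_0(K)\lesssim1$, because p.s.h. functions which are bounded in $L^1$ are
bounded in $L^2_{loc}$. So $L_{k-1}(K)\lesssim1$. To conclude, observe that
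(\ref{eq_trap}) and the bound $|w|\lesssim M$ imply
$w^2\lesssim1+q(H^+-A)+q(H^--A)$.
\endproof

We can assume that $a$ converges to a number $a_\infty$. Define
$$v:=w-aG,\quad v_\infty:=w_\infty-a_\infty\varphi,\quad y:=v-v_\infty,\quad
\kappa:=a^2-b.$$
We have $\pm\ddc v_\infty\leq2\omega_0$. By (iv), the following estimates hold in
total variation:
\begin{equation} \label{eq_v}
\|\ddc v\wedge T^{k-1}\|\leq\eta\quad\mbox{and}\quad
\|(\ddc v)^2\wedge T^{k-2}+\kappa T^k\|\leq3\eta.
\end{equation}

\begin{lemma} \label{lemma_harmonic}
For every compact set $K\subset B$, the integrals
$$N(K):=\int_Ky^2\,T^{k-1}\wedge\omega_0\quad\mbox{and}\quad
E(K):=\int_Kdy\wedge\dc y\wedge T^{k-1}$$
tend to $0$. The function $v_\infty$ is smooth and
$\ddc v_\infty\wedge\omega_0^{k-1}=0$.
\end{lemma}
\proof
By Lemma \ref{lemma_L2}, $N(K)$ is bounded. We have
$$\ddc(y^2)\wedge T^{k-1}=2\,dy\wedge\dc y\wedge T^{k-1}
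+2y\,\ddc y\wedge T^{k-1}.$$
By (\ref{eq_v}) and the bound on $\ddc v_\infty$, the total variation of the last
term on $K$ is $\lesssim M\eta+N(K)^{1/2}$. Testing the identity against a smooth
cut-off function, we get
\begin{equation} \label{eq_cacc}
E(K)\lesssim N(K')+N(K')^{1/2}+M\eta.
\end{equation}
So $E(K)$ is bounded, and $\ddc(y^2)\wedge T^{k-1}$ has locally bounded total
variation. We now apply (\ref{eq_A}) to $\Phi:=y^2T^{k-1}$ and use Lemma
\ref{lemma_compact} and (iii):
$$N(K)\leq\int_{K'}y^2\,T^k+O(\epsilon)
\lesssim\sup_{F\cap K'}y^2+M^2\eta+\epsilon\to0.$$
By (\ref{eq_cacc}), $E(K)\to0$ as well.

For a smooth test function $\chi$, we have
$$\int\chi\,\ddc v\wedge T^{k-1}=\int y\,\ddc\chi\wedge T^{k-1}
+\int v_\infty\,\ddc\chi\wedge T^{k-1}.$$
The first two integrals tend to 0. The third tends to
$\int v_\infty\,\ddc\chi\wedge\omega_0^{k-1}$. So $v_\infty$ is harmonic for
$\omega_0$, hence smooth.
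\endproof

\noindent
{\bf End of the proof of Proposition \ref{prop_rigid}.}
Consider the positive currents
$$\Psi_0:=dv\wedge\dc v\wedge T^{k-2}\quad\mbox{and}\quad
\Psi:=dy\wedge\dc y\wedge T^{k-2}.$$
We have $\ddc\Psi_0=-(\ddc v)^2\wedge T^{k-2}$, which differs from $\kappa T^k$ by
a measure of total variation at most $3\eta$. By Lemma \ref{lemma_harmonic},
$\Psi_0\wedge T$ has locally bounded mass. Hence (\ref{eq_A}) gives
$$\int_K\Psi_0\wedge\omega_0\lesssim1+\epsilon|\kappa|.$$
On the other hand, testing $\ddc\Psi_0$ against a fixed cut-off function supported
by a closed ball $K$ gives $|\kappa|\lesssim\int_K\Psi_0\wedge\omega_0+\eta$.
Therefore $\kappa$ is bounded, and $\Psi_0$ and $\Psi$ have locally bounded mass.
We can assume that $\kappa$ converges to a number $\kappa_\infty$.

Next, we show that $\Psi$ tends to 0. We have
$$\ddc\Psi=\big(-(\ddc v)^2+(\ddc v_\infty)^2
+2\,\ddc y\wedge\ddc v_\infty\big)\wedge T^{k-2}.$$
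The first two terms have locally bounded total variation. With $\xi$ as in Lemma
\ref{lemma_exchange}, we deduce that
$$\int\xi\,\ddc\Psi=O(\epsilon)
-2\int d\xi\wedge\dc y\wedge\ddc v_\infty\wedge T^{k-2}.$$
Write $\ddc v_\infty=(\ddc v_\infty+2\omega_0)-2\omega_0$. The Cauchy-Schwarz
inequality, (\ref{eq_C}) and the bound on the mass of $\Psi$ show that the last
integral is $O(\epsilon^{1/2})$. So (\ref{eq_A}) gives
$$\int_K\Psi\wedge\omega_0\leq E(K')+O(\epsilon^{1/2})\to0.$$
Using the Cauchy-Schwarz inequality again, we see that $\Psi_0$ converges weakly
to $dv_\infty\wedge\dc v_\infty\wedge\omega_0^{k-2}$. Applying $\ddc$, we find
that the smooth closed form $P:=\ddc v_\infty$ satisfies
$$P\wedge\omega_0^{k-1}=0\quad\mbox{and}\quad
P^2\wedge\omega_0^{k-2}=-\kappa_\infty\,\omega_0^k.$$
In terms of the eigenvalues $\lambda_i$ of $P$ with respect to $\omega_0$, this
means that $\sum\lambda_i=0$ and $\sum\lambda_i^2=k(k-1)\kappa_\infty$.

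A closed $(1,1)$-form with constant trace is harmonic. Bochner's formula
\cite{GK} then gives, in a unitary frame which diagonalizes $P$,
$$\Delta|P|^2=c_1|\nabla P|^2
+c_2\sum_{i<l}R_{i\bar il\bar l}\,(\lambda_i-\lambda_l)^2.$$
Here $c_1,c_2$ are positive normalizing constants and the
$R_{i\bar il\bar l}>0$ are bisectional curvatures of $\omega_0$. The left-hand
side vanishes because $|P|$ is constant. So the $\lambda_i$ are equal, hence zero,
and $\kappa_\infty=0$.
\hfill $\square$

\section{Contact sets}

Let $f$ be in $\Hc_d$, with Green current $T$, and let $\mu:=T^k$. Let $\Vc$ be the
space of continuous functions $u$ on $\P^k$ such that $-MT\leq\ddc u\leq MT$ for
some constant $M$. For $u\in\Vc$, there are bounded Borel functions $\psi_u$ and
$\sigma_u$ such that
$$\ddc u\wedge T^{k-1}=\psi_u\,\mu\quad\mbox{and}\quad
(\ddc u)^2\wedge T^{k-2}=\sigma_u\,\mu.$$
Both have mean 0 by Stokes' formula. Define $\kappa_u:=\psi_u^2-\sigma_u$. The
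function $\psi_u$ is linear in $u$, and $\kappa_u$ is quadratic in $u$. Since
$f^*(T)=dT$, the function $u':=d^{-1}u\circ f$ also belongs to $\Vc$, and
\begin{equation} \label{eq_inv}
\psi_{u'}=\psi_u\circ f,\qquad\kappa_{u'}=\kappa_u\circ f.
\end{equation}
The point of the following proposition is that $\gamma$ depends neither on $f$
nor on $d$.

\begin{proposition} \label{prop_contact}
There is a constant $\gamma>0$, depending only on $k$, with the following property.
If $T$ is not extremal, there are a function $u\in\Vc$, continuous functions
$h^\pm\leq\pm u$ with $T+\ddc h^\pm\geq0$, and a compact set $F$ with
$\mu(F)\geq\gamma$, such that the restrictions of $\psi_u$ and $\sigma_u$ to $F$
are continuous and
$$h^\pm=\pm u,\qquad|\psi_u|\leq1,\qquad|\kappa_u|\geq\gamma\qquad\mbox{on } F.$$
\end{proposition}

\begin{lemma} \label{lemma_random}
If $T$ is not extremal, there is a function $u\in\Vc$ such that
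$$\int(\psi_u^2+|\psi_u|^k)\,d\mu\leq A_1\quad\mbox{and}\quad
\mu\{|\kappa_u|\geq1/4\}\geq1/300,$$
where $A_1$ depends only on $k$.
\end{lemma}
\proof
Let $S\leq T$ be a positive closed current which is not a multiple of $T$. Write
$S=cT+\ddc u_0$, where $c\in[0,1]$ is the mass of $S$. If $G$ is a local potential
of $T$, then $cG+u_0$ and $(1-c)G-u_0$ are represented by p.s.h. functions with
continuous sum. So $u_0$ can be chosen continuous, and $\pm\ddc u_0\leq T$.

We claim that $\psi_{u_0}\neq0$ in $L^2(\mu)$. The current $R:=T+\ddc u_0$ is in
$\Pc$ and $R\leq2T$, so $R^k=\rho\mu$ with $\rho$ bounded. If $\psi_{u_0}=0$, then
$\rho\leq1$ by (P2), and $\rho=1$ since $R^k$ has mass 1. By (P3), $R=T$ and
$S=cT$, which is excluded. Multiplying $u_0$ by a constant, we can thus assume
that
$$\int\kappa_{u_0}\,d\mu=\int\psi_{u_0}^2\,d\mu=1.$$

Let $e_0,\ldots,e_{N-1}$ be independent uniform random signs, and put
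$$u:=N^{-1/2}\sum_{i<N}e_i\,d^{-i}\,u_0\circ f^i.$$
By (\ref{eq_inv}), the expectations over the signs are
$$\E\psi_u^2={1\over N}\sum_{i<N}\psi_{u_0}^2\circ f^i\quad\mbox{and}\quad
\E\kappa_u={1\over N}\sum_{i<N}\kappa_{u_0}\circ f^i.$$
These functions are bounded uniformly in $N$. They converge to 1 almost everywhere
by the ergodic theorem. Khintchine's inequality and dominated convergence give
$\E\int(\psi_u^2+|\psi_u|^k)\,d\mu\leq C_k$ for $N$ large, with $C_k$ depending
only on $k$.

At almost every point, $Q:=\kappa_u$ is a polynomial of degree at most 2 in the
signs. By Bonami's inequality, $\E Q^4\leq81(\E Q^2)^2$, see
\cite[Ch.~9]{ODonnell}. The Paley-Zygmund inequality then shows that
$Q^2\geq{1\over4}\E Q^2\geq{1\over4}(\E Q)^2$ with probability at least $1/144$. For
$N$ large we have $\E Q\geq1/2$ outside a set of arbitrarily small measure, so
$\E\,\mu\{|\kappa_u|\geq1/4\}\geq1/150$. Hence, the second inequality of the lemma
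holds with probability at least $1/300$. With $A_1:=301\,C_k$, the first one fails
with probability at most $1/301$. So some choice of signs satisfies both.
\endproof

\begin{lemma} \label{lemma_contact}
Let $u\in\Vc$ satisfy $\int(\psi_u^2+|\psi_u|^k)\,d\mu\leq A_1$. For $0<t\leq1$,
let $h$ be the $T$-envelope of $tu$. Then
$$\mu\big(\{h<tu\}\cup\{|t\psi_u|>1/2\}\big)\leq A_2t^2,$$
where $A_2$ depends only on $k$ and $A_1$.
\end{lemma}
\proof
Put $D:=\{h=tu\}$ and $R:=T+\ddc h$. Choose $M\geq1$ such that
$\pm\ddc u\leq MT$. We apply (P1) to $MG+h\leq MG+tu$, where $G$ is a local
potential of $T$. On $D$ we obtain
$$R^k\leq(MT+\ddc h)^k\leq(2M)^k\mu\quad\mbox{and}\quad
R\wedge T^{k-1}\leq(1+t\psi_u)\,\mu.$$
By (P4), $R^k=\rho\mu$ with $\rho$ bounded and $\rho=0$ outside $D$. By (P2),
$\rho\leq(1+t\psi_u)_+^k$ on $D$, where $s_+:=\max(s,0)$. Therefore,
$$\int_D(1+t\psi_u)_+^k\,d\mu\geq1.$$
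For all real $s$ we have $(1+s)_+^k\leq1+ks+C(s^2+|s|^k)$, with $C$ depending only
on $k$. Since $\psi_u$ has mean 0, it follows that
$\int(1+t\psi_u)_+^k\,d\mu\leq1+CA_1t^2$. So the integral over the complement of
$D$ is at most $CA_1t^2$. The integrand is at least $2^{-k}$ outside the set
$\{|t\psi_u|>1/2\}$, and this set has measure at most $4A_1t^2$. The lemma
follows.
\endproof

\noindent
{\bf End of the proof of Proposition \ref{prop_contact}.}
Let $u$ be given by Lemma \ref{lemma_random}. Fix $0<t\leq1$, depending only on
$k$, such that $2A_2t^2\leq1/1000$. Let $h^\pm$ be the $T$-envelopes of $\pm tu$.
By Lemma \ref{lemma_contact} applied to $u$ and to $-u$, the conditions
$$h^\pm=\pm tu,\qquad|\psi_{tu}|\leq1/2,\qquad|\kappa_{tu}|\geq t^2/4$$
hold together on a set of measure larger than $1/500$. By Lusin's theorem, this set
contains a compact set $F$ of measure at least $1/500$ on which $\psi_{tu}$ and
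$\sigma_{tu}$ are continuous. We replace $u$ with $tu$ and take
$\gamma:=\min(1/500,t^2/4)$.
\hfill $\square$

\section{Inverse branches}

An {\it inverse branch} of $f^n$ on a ball $B$ is a holomorphic map
$\tau:B\to\P^k$ such that $f^n\circ\tau$ is the identity. Distinct branches have
disjoint images. We need the construction of Briend-Duval \cite{BD}, in the form
given in \cite{DS1,DNT}, on a ball which is the same for a whole sequence of maps.
We include the argument in order to check this uniformity. It relies on two known
results.

\begin{enumerate}
\item[(B1)] There is a constant $C$ such that, for every holomorphic map $\tau$
from a disc to $\P^k$, the image of the concentric disc of half radius has
diameter at most $C\,{\rm area}(\tau)^{1/2}$, see \cite{BD}.
\item[(B2)] There is a constant $0<\lambda<1$, depending only on $k$, with the
following property. Consider a germ of holomorphic function at the center of a ball
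of radius $r$ in $\C^k$. Assume that, for a family of lines through the center of
Fubini-Study measure at least $1/2$, it extends along the discs cut out by these
lines, with modulus at most $m$. Then it extends to the concentric ball of radius
$\lambda r$, with modulus at most $2m$. This is the theorem of Sibony-Wong
\cite{SW}, see also \cite{DS1}.
\end{enumerate}

\begin{proposition} \label{prop_branch}
Let $f_j\in\Hc_{d_j}$ be any sequence of endomorphisms. Let $U$ be a non-empty open
set and let $\delta>0$. After extracting a subsequence, we can find a ball
$B\Subset U$ in an affine chart with the following property. For each $j$ and for
$n$ large enough, $f_j^n$ admits at least $(1-\delta)d_j^{kn}$ inverse branches on
$B$ whose images have diameter $O(d_j^{-n/2})$.
\end{proposition}
\proof
Let $C_j$ be the critical divisor of $f_j$. It has degree $(k+1)(d_j-1)$. So the
positive closed current
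$$R_j:=\sum_{m\geq1}d_j^{-km}(f_j^m)_*[C_j]$$
has mass $k+1$. By the chain rule, the sum $R_{j,n}$ of its first $n$ terms is
$d_j^{-kn}$ times the push-forward by $f_j^n$ of the critical divisor of $f_j^n$.

We can assume that $R_j$ converges to a current $R$. Choose a point $p\in U$ where
the Lelong number of $R$ vanishes, and affine coordinates centered at $p$. Let
$\delta_1>0$ be a small constant, to be fixed in terms of $\delta$ and $k$. Choose
$r>0$ such that the closed ball of center $p$ and radius $2r$ lies in $U$ and has
mass less than $\delta_1r^{2k-2}$ for $R$. The same bound holds for $R_j$ when $j$
is large. Let $B$ be the ball of center $p$ and radius $\lambda r/4$.

Fix such a $j$, and write $f,d$ for $f_j,d_j$. Choose a point $p'\in B$ which is
not a critical value of any iterate of $f$. For a line $\Delta$ through $p'$, let
$\Delta_r$ be the disc of center $p'$ and radius $r$ in $\Delta$, and let
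$m(\Delta)$ be the mass of $R_{j,n}\wedge[\Delta]$ on $\Delta_r$. By Crofton's
formula, the average of $m(\Delta)$ is at most $C\delta_1$, with $C$ depending only
on $k$.

By Sard's theorem, $f^n$ is transverse to almost every $\Delta$. The curve
$f^{-n}(\Delta)$ is then smooth. On this curve, the Jacobian of $f^n$ has the same
zeros, with multiplicities, as the derivative of the restriction of $f^n$. So the
covering $f^{-n}(\Delta_r)\to\Delta_r$ has $d^{kn}m(\Delta)$ ramification points,
counted with multiplicity. By the Riemann-Hurwitz formula, a component of degree
$e\geq2$ contains at least $e-1\geq e/2$ of them. Hence, all but at most
$2d^{kn}m(\Delta)$ of the $d^{kn}$ germs of inverse branches at $p'$ extend along
$\Delta_r$. The curve $f^{-n}(\Delta)$ has area $d^{(k-1)n}$. So at most
$\delta_1d^{kn}$ of these extensions have area larger than $d^{-n}/\delta_1$.

We now average over $\Delta$. If $\delta_1$ is small enough, at least
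$(1-\delta)d^{kn}$ germs have the following property: for a family of lines of
measure at least $1/2$, the germ extends along $\Delta_r$ with area at most
$d^{-n}/\delta_1$. By (B1), the images of the corresponding discs $\Delta_{r/2}$
have diameter $O(d^{-n/2})$. For $n$ large, they lie in a chart centered at the
image of $p'$. By (B2), applied to the coordinates in this chart, the germ extends
to the ball of center $p'$ and radius $\lambda r/2$, with an image of diameter
$O(d^{-n/2})$. This ball contains $B$.
\endproof

\section{Extremality}

\noindent
{\bf End of the proof of Theorem \ref{th_local}.}
Assume that the theorem is false. Then there are endomorphisms $f_j$ whose Green
currents $T_j$ are not extremal and have potentials $G_j$ on $U$ converging
uniformly to $\varphi$. Let $\gamma$ be as in Proposition \ref{prop_contact}. Let
$B$ be the ball given by Proposition \ref{prop_branch} for $\delta:=\gamma/3$.
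Since $T_j^k\to(\ddc\varphi)^k$ on $U$, we can assume that $T_j^k(B)>0$ for all $j$.

Fix $j$ and drop it from the notation. Let $u,h^\pm,F$ be given by Proposition
\ref{prop_contact}, and choose $M\geq1$ such that $\pm\ddc u\leq MT$. We will show
that for every $\eta>0$, the function $G$ admits an $(M,\eta)$-configuration on $B$
of some type $(a,b)$ with
\begin{equation} \label{eq_type}
|a|\leq1\quad\mbox{and}\quad|a^2-b|\geq\gamma.
\end{equation}
Taking $\eta_j:=1/(jM_j^2)$, this will contradict Proposition \ref{prop_rigid}.

Consider the inverse branches of $f^n$ given by Proposition \ref{prop_branch}. Each
image has measure $d^{-kn}\mu(B)$. So these images cover $f^{-n}(B)$ up to a set of
measure at most $\delta\mu(B)$. Since $\mu$ is mixing,
$$\mu(F\cap f^{-n}(B))\to\mu(F)\mu(B)\geq3\delta\mu(B).$$
Therefore, for $n$ large, at least $\delta d^{kn}$ of the images meet $F$.

Let $\nu$ be the restriction to $\P^k\setminus F$ of the finite positive measure
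$$\mu+(T+\ddc h^+)\wedge T^{k-1}+(T+\ddc h^-)\wedge T^{k-1}.$$
The images which meet $F$ are disjoint and lie in the $O(d^{-n/2})$-neighbourhood of
$F$. As $F$ is compact, the $\nu$-measure of this neighbourhood tends to 0. So we
can choose one of these branches, $\tau_n$, in such a way that
\begin{equation} \label{eq_nu}
d^{kn}\nu(\tau_n(B))\to0.
\end{equation}
Pick a point $x_n\in F\cap\tau_n(B)$ and define
$$w:=d^nu\circ\tau_n,\quad H^\pm:=G+d^nh^\pm\circ\tau_n,\quad
F_n:=\tau_n^{-1}(F),$$
$$a:=\psi_u(x_n),\quad b:=\sigma_u(x_n).$$
Then (\ref{eq_type}) holds. Since $d^n\tau_n^*(T)=T$ on $B$, we have
$$\ddc w=d^n\tau_n^*(\ddc u)\quad\mbox{and}\quad
\ddc H^\pm=d^n\tau_n^*(T+\ddc h^\pm).$$
This gives properties (i) and (ii) for $(F_n,w,H^+,H^-)$. The sum of the masses on
$B\setminus F_n$ of the three measures in (iii) is $d^{kn}\nu(\tau_n(B))$, which
tends to 0 by (\ref{eq_nu}). Finally,
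$$\ddc w\wedge T^{k-1}=(\psi_u\circ\tau_n)\,\mu\quad\mbox{and}\quad
(\ddc w)^2\wedge T^{k-2}=(\sigma_u\circ\tau_n)\,\mu.$$
The functions $\psi_u,\sigma_u$ are bounded, and they are uniformly continuous on
$F$. Moreover, the diameter of $\tau_n(B)$ and the measure $\mu(B\setminus F_n)$
tend to 0. So the total variations in (iv) tend to 0. For $n$ large, we obtain the
required configuration.
\hfill $\square$

\medskip

It remains to produce many maps which satisfy the criterion. We use Gaussian
polynomials, as in \cite{SZ}. Let $\Theta=\omega+\ddc\theta$ be a smooth K\"ahler
form, and put $\Lambda(z):=\log\|z\|+\theta([z])$ on $\C^{k+1}\setminus\{0\}$. Let
$(s_\alpha)$ be an orthonormal basis of the space of homogeneous polynomials of
degree $d$ for the norm $(\int|s|^2e^{-2d\Lambda}\Theta^k)^{1/2}$. Define
$P=(P_0,\ldots,P_k)$ by $P_i:=\sum_\alpha c_{i\alpha}s_\alpha$, where the
$c_{i\alpha}$ are independent standard complex Gaussian variables. Almost surely,
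$P$ induces a map $f\in\Hc_d$. When $\theta=0$, the law of $f$ is the volume used in
Theorem \ref{th_volume}.

\begin{lemma} \label{lemma_gauss}
For every $\epsilon>0$, there are constants $A,c>0$, depending on $\theta$ and
$\epsilon$, such that for $d$ large we have $\dist(T_f,\Theta)\leq5\epsilon$ with
probability at least $1-Ae^{-cd}$.
\end{lemma}
\proof
Here, $\lesssim$ denotes an inequality up to a constant depending only on $k$ and
$\theta$. By Tian's theorem \cite{Tian}, the Bergman function
$\sum|s_\alpha|^2e^{-2d\Lambda}$ is comparable to $d^k$, uniformly on $\P^k$.
Consider the function $m:=\|P\|e^{-d\Lambda}$ on $\P^k$. We have
$\sup m^2\lesssim d^k\sum|c_{i\alpha}|^2$, hence $\E\sup m^2\lesssim d^{2k}$. At each
point, $m$ is the norm of a Gaussian vector in $\C^{k+1}$ whose components have
variance comparable to $d^k$. Therefore,
$$\E\,\vol\{m\leq2t\}\lesssim t^{2k+2}\quad\mbox{for } t>0.$$
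Cauchy's estimates on balls of radius $1/d$ show that the Lipschitz constant of $m$
is $\lesssim d\sup m$. We combine this with the volume estimate to get a uniform
bound, as in \cite[Prop.~2.1]{DS2}.

Put $t:=e^{-\epsilon d}$ and $L:=t^{-1/(k+1)}$. The probability that $\sup m>L$ is
$\lesssim d^{2k}t^{2/(k+1)}$. If $\sup m\leq L$ and $\inf m\leq t$, then $m\leq2t$ on
a ball of radius $\gtrsim t/(dL)$. By Markov's inequality, this event has probability
$\lesssim(dL)^{2k}t^2=d^{2k}t^{2/(k+1)}$. Outside these two events we have
$|\log m|\leq\epsilon d$, and so
$$|d^{-1}\Lambda\circ P-\Lambda|=d^{-1}|\log m+\theta\circ f|
\leq\epsilon+d^{-1}\|\theta\|_\infty.$$
The lift of $T_f$ to $\C^{k+1}\setminus\{0\}$ has the potential
$\lim d^{-n}\Lambda\circ P^n$. Summing a geometric series, we see that this potential
differs from $\Lambda$ by at most $2(\epsilon+d^{-1}\|\theta\|_\infty)$. The lemma
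follows.
\endproof

\noindent
{\bf Proof of Theorem \ref{th_volume}.}
The maps $f\in\Hc_d$ with $\dist(T_f,\omega)<\epsilon_k$ form an open set. Their Green
currents are extremal by Corollary \ref{cor_FS}. For $d$ large, the volume estimate is
Lemma \ref{lemma_gauss} with $\theta=0$ and $\epsilon=\epsilon_k/6$. We increase $A$ to
cover the remaining values of $d$.
\hfill $\square$

\medskip

\noindent
{\bf Proof of Theorem \ref{th_dense}.}
Smooth K\"ahler forms are dense in $\Pc$. To see this, average a current under
automorphisms close to the identity and take a convex combination with $\omega$. By
Lemma \ref{lemma_gauss}, Green currents are therefore dense in $\Pc$.

Let $\Uc$ be the set of currents in $\Pc$ which, for some pair $(U,\varphi)$ as in
Theorem \ref{th_local}, have a potential $G$ on $U$ with
$\sup|G-\varphi|<\epsilon(U,\varphi)$. This set is open, and the Green currents it
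contains are extremal. We only have to approximate a smooth K\"ahler form
$\Theta\in\Pc$ by elements of $\Uc$. In suitable local coordinates, $\Theta$ has a
potential $G_0=\|z\|^2+O(\|z\|^3)$. For $r>0$ small, the function
$$\varphi:={1\over2}\log(1+\|z\|^2)+{r^2\over4}$$
is larger than $G_0$ near 0 and smaller than $G_0$ near the sphere $\{\|z\|=r\}$.
Replacing $G_0$ with $\max(G_0,\varphi)$ inside this sphere, we obtain a current in
$\Pc$ at distance $O(r^2)$ from $\Theta$. Near 0 it is equal to $\ddc\varphi$, which is
a Fubini-Study metric. So it belongs to $\Uc$.
\hfill $\square$

\end{document}
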